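\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts}
\parskip\smallskipamount

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\bA}{{\bf A}}
\newcommand{\bS}{{\bf S}}
\newcommand{\bT}{{\bf T}}
\newcommand{\bc}{{\bf c}}
\newcommand{\bd}{{\bf d}}
\newcommand{\bn}{{\bf n}}
\newcommand{\bp}{{\bf p}}
\newcommand{\bq}{{\bf q}}
\newcommand{\bs}{{\bf s}}
\newcommand{\bt}{{\bf t}}
\newcommand{\bz}{{\bf 0}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\curv}{curv}
\DeclareMathOperator{\spn}{span}
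\DeclareMathOperator{\ran}{range}

\begin{document}

\title[The Gauss-Bonnet-Chern theorem on noncommutative polyballs]
{A short proof of the Gauss-Bonnet-Chern theorem on noncommutative polyballs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 46L52; 47A13; Secondary: 47A15}
\keywords{Noncommutative polyball; Euler characteristic; Curvature invariant;
Fock space; Graded Hilbert module.}

\begin{abstract}
We give a short, self-contained proof of Popescu's Gauss-Bonnet-Chern theorem on
noncommutative polyballs, including the existence of the two invariants it compares.
The main point is that the ratio which defines the Euler characteristic decreases in
each variable, so that it converges to its infimum. The argument applies to
$F^2(H_{n_1})\otimes\cdots\otimes F^2(H_{n_k})$ for all $n_i\geq 1$, and thus removes
the hypothesis $n_i\geq 2$, which Popescu had left as an open problem. We also note
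that the formula can fail for an invariant subspace generated by one inhomogeneous
polynomial.
\end{abstract}

\maketitle

\section*{Introduction}

Arveson \cite{Arv} attached two numbers to a commuting row contraction of finite rank,
the curvature and the Euler characteristic. He proved that they agree for pure graded
tuples, and interpreted this equality as a Gauss-Bonnet-Chern formula. Fang extended
the formula to quotients by polynomially generated submodules \cite{Fang1} and obtained
a version for the polydisc \cite{Fang2}. For recent progress in the commutative theory,
see Wang, Zhang, and Zhu \cite{WZZ1}, \cite{WZZ2}.

For noncommuting row contractions, the two invariants are due to Popescu \cite{Po1} and
Kribs \cite{Kr}, and the graded formula to Popescu \cite{Po1}. Popescu then passed to
several mutually commuting rows, constructing the curvature in \cite{Po2} and the Euler
characteristic in \cite{Po3}. The main result of \cite{Po3} is a Gauss-Bonnet-Chern
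theorem in this setting. The present paper proves it by elementary means, without using
any result of these papers.

We first fix the notation. Let $\bn=(n_1,\ldots,n_k)$ with $n_i\geq 1$, and let
$\Gamma:=\FF_{n_1}^+\times\cdots\times\FF_{n_k}^+$, where $\FF_n^+$ is the free monoid
on $n$ letters. The degree of $\alpha\in\Gamma$ is the vector of word lengths
$|\alpha|:=(|\alpha_1|,\ldots,|\alpha_k|)$. We order $\ZZ^k$ coordinatewise, denote its
standard basis by $\epsilon_1,\ldots,\epsilon_k$, and use ``decreasing'' in the weak
sense. There are $\bn^\bs:=n_1^{s_1}\cdots n_k^{s_k}$ elements of degree $\bs$ in
$\Gamma$, and
$$
w_\bq:=\sum_{\bz\leq\bs\leq\bq}\bn^\bs=\prod_{i=1}^k(1+n_i+\cdots+n_i^{q_i})
$$
elements of degree at most $\bq\in\ZZ_+^k$.

Let $\bT=(T_1,\ldots,T_k)$ be a tuple of {\it commuting rows} on a Hilbert space $\cH$.
This means that $T_i=(T_{i,1},\ldots,T_{i,n_i})\in B(\cH)^{n_i}$ and that entries of
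different rows commute. For $\alpha\in\Gamma$, put
$T_\alpha:=T_{1,\alpha_1}\cdots T_{k,\alpha_k}$, where $T_{i,\alpha_i}$ is the word
$\alpha_i$ evaluated at $T_i$. The positive maps
$\Phi_i(X):=\sum_jT_{i,j}XT_{i,j}^*$ commute, and
$$
\Phi^\bs(X):=\Phi_1^{s_1}\cdots\Phi_k^{s_k}(X)=\sum_{|\alpha|=\bs}T_\alpha XT_\alpha^*.
$$
The tuple belongs to the {\it regular polyball} ${\bf B_n}(\cH)$ if
$$
\Big[\prod_{i\in J}(id-\Phi_i)\Big](I)\geq 0\qquad\text{for every }J\subseteq\{1,\ldots,k\}.
$$
The operator obtained for $J=\{1,\ldots,k\}$ is the {\it defect} $\Delta=\Delta_\bT$,
and its rank is called the {\it rank} of $\bT$. We say that $\bT$ is {\it pure} if
$\Phi_i^m(I)\to0$ weakly as $m\to\infty$, for each $i$. Summing a telescoping series in
each variable gives
\begin{equation}\label{B}
B_\bq(\bT):=\sum_{\bz\leq\bs\leq\bq}\Phi^\bs(\Delta)
=(id-\Phi_1^{q_1+1})\cdots(id-\Phi_k^{q_k+1})(I).
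\end{equation}
For a subspace $\cD\subseteq\cH$, let
$$
M_\bq(\bT,\cD):=\spn\{T_\alpha h:\ |\alpha|\leq\bq,\ h\in\cD\}.
$$
The {\it Euler characteristic} and the {\it curvature} of a finite rank element
$\bT\in{\bf B_n}(\cH)$ are
\begin{equation}\label{def}
\begin{split}
\chi(\bT)&:=\lim_{\bq\in\ZZ_+^k}\frac{\dim M_\bq(\bT,\Delta\cH)}{w_\bq},\\
\curv(\bT)&:=\lim_{m\to\infty}\binom{m+k}{k}^{-1}
\sum_{\substack{\bs\geq\bz\\ s_1+\cdots+s_k\leq m}}\frac{\trace\Phi^\bs(\Delta)}{\bn^\bs}.
\end{split}
\end{equation}

The space $\cF:=F^2(H_{n_1})\otimes\cdots\otimes F^2(H_{n_k})$, a tensor product of full
Fock spaces, has an orthonormal basis $\{e_\alpha\}_{\alpha\in\Gamma}$. The
{\it universal model} $\bS$ acts on it by $S_\beta e_\alpha=e_{\beta\alpha}$. Let
$P_\bs$ and $P_{\leq\bq}$ be the projections onto the spans of the $e_\alpha$ with
$|\alpha|=\bs$ and $|\alpha|\leq\bq$, respectively. Their ranks are $\bn^\bs$ and
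$w_\bq$. Several formulas in \cite{Po2} and \cite{Po3}, among them the definition of the
curvature, are written with the Berezin kernel
${\bf K_T}h:=\sum_\alpha e_\alpha\otimes\Delta^{1/2}T_\alpha^*h$. To translate them, note
that $\|(P_\bs\otimes I){\bf K_T}h\|^2=\langle\Phi^\bs(\Delta)h,h\rangle$, so that
$$
{\bf K}_\bT^*(P_\bs\otimes I){\bf K_T}=\Phi^\bs(\Delta),\qquad
{\bf K}_\bT^*(P_{\leq\bq}\otimes I){\bf K_T}=B_\bq(\bT).
$$
The kernel plays no further part here.

In Section 1, we show that the limits \eqref{def} exist and that
$$
\chi(\bT)=\inf_\bq\frac{\rank B_\bq(\bT)}{w_\bq},\qquad
\curv(\bT)=\inf_\bq\frac{\trace B_\bq(\bT)}{w_\bq}.
$$
This contains \cite[Theorems 1.1 and 1.2]{Po3}, and it is where most of the
simplification occurs. In \cite{Po3}, as in \cite{Kr} for $k=1$, the dimension of
$M_\bq$ is divided by $\bn^\bq$. That ratio decreases only up to an error, which is
summable when $n_i\geq2$. Separate estimates are then needed for the limits in one
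variable, for the iterated limits, for their independence of the order, and for the
limit of the net. We observe that the ratio with denominator $w_\bq$ decreases exactly,
which gives all four statements at once. It also allows any of the $n_i$ to equal one,
and so settles a problem posed in the introduction of \cite{Po3}. The inequality behind
this observation, that each layer of the filtration is at most $n_i$ times as large as
the preceding one, is familiar from the growth of modules over free algebras; see for
instance \cite{BO}. The monotonicity argument for the trace is Popescu's
\cite[Lemma 1.1]{Po2}, and we include it to keep the proof complete.

In Section 2, we prove the Gauss-Bonnet-Chern formula
$$
\curv(\bT)=\chi(\bT)
$$
in each of the three forms given in \cite[Theorems 3.3--3.5]{Po3}, now for all
$n_i\geq1$. It holds for pure graded elements of rank one, for the restriction of a pure
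graded element of finite rank to sufficiently high degrees, and for the compression of
$\bS$ to the orthocomplement of a graded invariant subspace. As in \cite{Po3}, the reason
is that rank and trace agree on projections. The identity \eqref{Q} that we use is
extracted from the proof of \cite[Theorem 3.5]{Po3}. We point out that it covers rank one
as well, which makes the analysis of ${\bf K_T}{\bf K}_\bT^*$ in
\cite[Theorem 3.3]{Po3} unnecessary.

In Section 3, which is not needed for the proof, we show that the formula does not extend
to all polynomially generated invariant subspaces. This answers a second question from
the introduction of \cite{Po3}. We also show that the restriction to high degrees cannot
be omitted in rank two. The other topics of \cite{Po3}, such as Beurling type subspaces
and the range of $\chi$, are not treated here. Theorem numbers in \cite{Po2} and
\cite{Po3} refer to the arXiv versions.

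\section{Euler characteristic and curvature as monotone limits}

This section establishes the existence of both invariants. We use two elementary facts.
\begin{enumerate}
\item[(a)] If $a_0\geq a_1\geq\cdots$ and $n\geq1$, then the weighted means
$$
\frac{a_0+na_1+\cdots+n^ma_m}{1+n+\cdots+n^m}
$$
decrease with $m$, since each new term is at most the mean of the earlier ones.
\item[(b)] A decreasing net of nonnegative numbers indexed by $\ZZ_+^k$ converges to its
infimum. The limit along any increasing cofinal sequence, and the iterated limit in any
order, exist and equal the same infimum.
\end{enumerate}

\begin{theorem}\label{mono}
Let $\bT$ be any tuple of commuting rows on $\cH$, and let $\cD\subseteq\cH$ be finite
dimensional. Then $\dim M_\bq(\bT,\cD)/w_\bq$ is a decreasing function of
$\bq\in\ZZ_+^k$. In particular, it converges to its infimum in each of the senses listed
in {\rm(b)}.
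\end{theorem}

\begin{proof}
Fix $i$ and all coordinates of $\bq$ except $q_i$. Let $V_m$ be the space
$M_\bq(\bT,\cD)$ with $q_i=m$, and put $V_{-1}:=\{0\}$. Since different rows commute,
$$
V_{m}=V_0+\sum_{j=1}^{n_i}T_{i,j}V_{m-1},\qquad m\geq0.
$$
Let $W_m:=V_m\ominus V_{m-1}$. Substituting $V_m=V_{m-1}+W_m$ in the formula for
$V_{m+1}$, we get
$$
V_{m+1}=V_m+\sum_{j=1}^{n_i}T_{i,j}W_m.
$$
Hence $\dim W_{m+1}\leq n_i\dim W_m$, which says that $a_m:=\dim W_m/n_i^m$ is
decreasing. As $\dim V_m=a_0+n_ia_1+\cdots+n_i^ma_m$, fact (a) shows that
$\dim V_m/(1+n_i+\cdots+n_i^m)$ is decreasing. The other factors of $w_\bq$ do not
involve $q_i$.
\end{proof}

If all $n_i\geq2$, then $w_\bq/\bn^\bq=\prod_i(1+n_i^{-1}+\cdots+n_i^{-q_i})$ converges,
factor by factor, to $\prod_i(1-1/n_i)^{-1}$. So $\dim M_\bq(\bT,\cD)/\bn^\bq$ also
converges in each of these senses, and its limit is this constant times the infimum
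above. This is the form of the result stated in \cite[Theorem 1.1]{Po3}.

\begin{theorem}\label{exist}
If $\bT\in{\bf B_n}(\cH)$ has finite rank, then the limits \eqref{def} exist, and
$$
\chi(\bT)=\lim_\bq\frac{\rank B_\bq(\bT)}{w_\bq},\qquad
\curv(\bT)=\lim_\bq\frac{\trace B_\bq(\bT)}{w_\bq}.
$$
Both nets are decreasing, so that {\rm(b)} applies to them. In particular,
$\curv(\bT)=\chi(\bT)$ whenever every $B_\bq(\bT)$ is a projection.
\end{theorem}

\begin{proof}
Since $\langle B_\bq(\bT)h,h\rangle=\sum_{|\alpha|\leq\bq}\|\Delta^{1/2}T_\alpha^*h\|^2$,
the kernel of the positive operator $B_\bq(\bT)$ is $M_\bq(\bT,\Delta\cH)^\perp$. Thus
$\rank B_\bq(\bT)=\dim M_\bq(\bT,\Delta\cH)$, and the statements about $\chi$ follow from
Theorem \ref{mono}.

Each $T_{i,j}$ is a contraction, because $\Phi_i(I)\leq I$. Hence
$\trace\Phi_i(X)\leq n_i\trace X$ for $X\geq0$, and the numbers
$\tau_\bs:=\trace\Phi^\bs(\Delta)/\bn^\bs$ decrease with $\bs$. Let $\tau$ be their
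infimum. The expression defining $\curv(\bT)$ is the mean of the $\tau_\bs$ over a
simplex, with equal weights. The quotient $\trace B_\bq(\bT)/w_\bq$ is their mean over
the box $\bz\leq\bs\leq\bq$, with weights $\bn^\bs$, and it decreases in each $q_i$ by
(a). Fix $\bp\in\ZZ_+^k$. For large $m$ and $\bq$, the indices $\bs\geq\bp$ carry the
fractions
$$
\binom{m-p_1-\cdots-p_k+k}{k}\Big/\binom{m+k}{k}
\qquad\text{and}\qquad \frac{\bn^\bp w_{\bq-\bp}}{w_\bq}
$$
of the total weight in the two means, and both fractions tend to $1$. We have
$\tau\leq\tau_\bs\leq\tau_\bz$ for all $\bs$, and $\tau_\bs\leq\tau_\bp$ for
$\bs\geq\bp$. Therefore all limit points of either mean lie in $[\tau,\tau_\bp]$. As
$\bp$ is arbitrary, both means converge to $\tau$.
\end{proof}

\section{The Gauss-Bonnet-Chern theorem for graded elements}

By Theorem \ref{exist}, it remains to recognize the operators $B_\bq$ as projections. We
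do this first for graded elements of the polyball and then for graded subspaces of the
Fock space.

A tuple $\bT$ is {\it graded} if there is a strongly continuous unitary representation
$U$ of $\TT^k$ on $\cH$, the {\it gauge group}, such that
$U(\lambda)T_{i,j}U(\lambda)^*=\lambda_iT_{i,j}$ for all $i,j,\lambda$. In this case
$\cH=\bigoplus_{\bs\in\ZZ^k}\cH_\bs$, where $U(\lambda)$ acts on $\cH_\bs$ as the scalar
$\lambda^\bs$, and $T_{i,j}\cH_\bs\subseteq\cH_{\bs+\epsilon_i}$. Let $Q_\bs$ be the
projection onto $\cH_\bs$. Then $Q_\bs T_\alpha=T_\alpha Q_{\bs-|\alpha|}$, whence
\begin{equation}\label{shift}
Q_\bs\Phi^\bp(X)=\Phi^\bp(Q_{\bs-\bp}X),\qquad X\in B(\cH),\ \bp\geq\bz.
\end{equation}
For each $\bd\in\ZZ^k$, the subspace $\cH_{\geq\bd}:=\bigoplus_{\bs\geq\bd}\cH_\bs$ is
invariant under $\bT$.

\begin{theorem}\label{GBC}
Let $\bT\in{\bf B_n}(\cH)$ be pure, graded, and of finite rank. Then every $\cH_\bs$ is
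finite dimensional, and there are $\bc\leq\bd$ in $\ZZ^k$ such that $\cH=\cH_{\geq\bc}$,
the restriction $\bA:=\bT|_{\cH_{\geq\bd}}$ is a finite rank element of
${\bf B_n}(\cH_{\geq\bd})$, and
$$
\curv(\bA)=\chi(\bA).
$$
If $\bT$ has rank one, we can take $\bc=\bd$, and so $\curv(\bT)=\chi(\bT)$.
\end{theorem}

\begin{proof}
Conjugation by $U(\lambda)$ commutes with each $\Phi_i$, so it fixes $\Delta$. Thus
$\Delta$ commutes with every $Q_\bs$, and the set $E:=\{\bt\in\ZZ^k:\ Q_\bt\Delta\neq0\}$
has at most $\rank\Delta$ elements. Choose $\bc\leq\bd$ such that $\bc\leq\bt\leq\bd$ for
all $\bt\in E$, taking $\bc=\bd$ if $E$ is a single point.

Expand the product in \eqref{B}. Apart from its sign, each term other than $I$ lies
between $0$ and $\Phi_i^{q_i+1}(I)$ for some $i$. Since $\bT$ is pure, it follows that
$B_\bq(\bT)\to I$ weakly. By \eqref{shift}, we have
$Q_\bs B_\bq(\bT)=\sum_{\bz\leq\bp\leq\bq}\Phi^\bp(Q_{\bs-\bp}\Delta)$, and in the limit
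\begin{equation}\label{Q}
Q_\bs=\sum_{\bt\in E,\ \bt\leq\bs}\Phi^{\bs-\bt}(Q_\bt\Delta),\qquad \bs\in\ZZ^k.
\end{equation}
So $Q_\bs$ has finite rank, and it vanishes unless $\bs\geq\bc$. For $\bs\geq\bd$ the sum
runs over all of $E$, and therefore
\begin{equation}\label{Qshift}
\Phi^\bp(Q_\bs)=Q_{\bs+\bp},\qquad \bs\geq\bd,\ \bp\geq\bz.
\end{equation}

Extend operators on $\cH_{\geq\bd}$ by zero to $\cH$. By invariance, the maps associated
with $\bA$ then become restrictions of the $\Phi_i$, and the identity of $\cH_{\geq\bd}$
becomes $R_\emptyset$, where
$$
R_J:=\sum\{Q_\bs:\ \bs\geq\bd\ \text{ and }\ s_i=d_i\text{ for all }i\in J\}.
$$
If $i\notin J$, then \eqref{Qshift} and the strong continuity of $\Phi_i$ give
$(id-\Phi_i)(R_J)=R_{J\cup\{i\}}$. Hence
$[\prod_{i\in J}(id-\Phi_i)](R_\emptyset)=R_J\geq0$ for every $J$. This shows that $\bA$
is in the polyball and has the finite rank defect $\Delta_\bA=Q_\bd$. By \eqref{Qshift}
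again,
$$
B_\bq(\bA)=\sum_{\bz\leq\bp\leq\bq}Q_{\bd+\bp}
$$
is a projection, and Theorem \ref{exist} applies.
\end{proof}

Now let $\cE$ be a finite dimensional Hilbert space. We keep the symbols $\bS$, $P_\bs$,
and $P_{\leq\bq}$ for the ampliations to $\cF\otimes\cE$. The canonical gauge group on
this space is $U_0(\lambda):=\sum_\bs\lambda^\bs P_\bs$. A closed $\bS$-invariant subspace
$\cM$ is {\it graded} if it is also invariant under $U_0$. Equivalently, $P_\cM$ commutes
with every $P_\bs$, or again, $\cM$ is generated by multi-homogeneous polynomials.

\begin{theorem}\label{sub}
Let $\cM\subseteq\cF\otimes\cE$ be a closed $\bS$-invariant subspace. Then
$\bT:=P_{\cM^\perp}\bS|_{\cM^\perp}$ is a pure element of ${\bf B_n}(\cM^\perp)$ of rank
at most $\dim\cE$, and
\begin{equation}\label{quot}
\chi(\bT)=\lim_\bq\frac{\rank[P_{\cM^\perp}P_{\leq\bq}]}{w_\bq},\qquad
\curv(\bT)=\lim_\bq\frac{\trace[P_{\cM^\perp}P_{\leq\bq}]}{w_\bq},
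\end{equation}
where the limits may also be iterated in any order. If $\cM$ is graded, then
$$
\curv(\bT)=\chi(\bT).
$$
\end{theorem}

\begin{proof}
Since $T_{i,j}^*=S_{i,j}^*|_{\cM^\perp}$, the rows of $\bT$ commute, and $\Phi^\bs(I)$ is
the compression to $\cM^\perp$ of $\sum_{|\alpha|=\bs}S_\alpha S_\alpha^*
=\sum_{\bt\geq\bs}P_\bt$. Thus $\bT$ is pure. By inclusion-exclusion,
$[\prod_{i\in J}(id-\Phi_i^{m_i})](I)$ is the compression of the projection
$\sum\{P_\bt:\ t_i<m_i\text{ for all }i\in J\}$. It follows that
$\bT\in{\bf B_n}(\cM^\perp)$ and
$$
B_\bq(\bT)=P_{\cM^\perp}P_{\leq\bq}|_{\cM^\perp}.
$$
In particular, $\Delta=B_\bz(\bT)$ has rank at most $\dim\cE$. If
$X:=P_{\cM^\perp}P_{\leq\bq}$, then $XX^*=B_\bq(\bT)\oplus0$ has the same rank and the
same trace as $X$, so Theorem \ref{exist} gives \eqref{quot}. If $\cM$ is graded, then
$X$ is a product of commuting projections, and its rank equals its trace.
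\end{proof}

\section{Polynomially generated subspaces and elements of rank two}

We conclude with two examples which delimit Theorems \ref{GBC} and \ref{sub}. The
technique is not new. Row contractions whose curvature and Euler characteristic differ
appear in \cite[Section 5]{Kr}, and the trace is computed from a wandering vector as in
\cite[Section 3]{Kr}. The second example is a free analogue of the graph subspaces in
\cite[Section 9]{Arv}.

\begin{proposition}
Assume that $n_1\geq2$.
\begin{enumerate}
\item[(i)] There is an invariant subspace $\cM\subset\cF$, generated by a single
polynomial, such that $\bT:=P_{\cM^\perp}\bS|_{\cM^\perp}$ satisfies
$\curv(\bT)<\chi(\bT)$.
\item[(ii)] The polyball contains a pure graded element $\bT$ of rank two such that
$\curv(\bT)<\chi(\bT)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $g_1,g_2$ be two of the generators of $\FF_{n_1}^+\subseteq\Gamma$. For (i), take
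$$
\cE=\CC,\qquad u=e_{g_1},\qquad v=e_{g_2g_2},\qquad r=1.
$$
For (ii), let $f_0,f_1$ be an orthonormal basis of $\CC^2$, let $1\in\cF$ be the basis
vector of degree $\bz$, and take
$$
\cE=\CC^2,\qquad u=1\otimes f_1,\qquad v=e_{g_1}\otimes f_0,\qquad r=0.
$$
In both cases, let $\cM$ be the closed invariant subspace generated by $u+v$, and let
$\bT:=P_{\cM^\perp}\bS|_{\cM^\perp}$. The vectors $S_\alpha u$ and $S_\alpha v$,
$\alpha\in\Gamma$, are pairwise distinct members of the standard basis of
$\cF\otimes\cE$, of degrees $|\alpha|+r\epsilon_1$ and $|\alpha|+(r+1)\epsilon_1$. Hence
the vectors $S_\alpha(u+v)/\sqrt2$ have disjoint supports and form an orthonormal basis
of $\cM$. For $q_1>r$, we obtain
$$
\trace[P_\cM P_{\leq\bq}]=\tfrac12\big(w_{\bq-r\epsilon_1}+w_{\bq-(r+1)\epsilon_1}\big),
\qquad
\dim(\cM\cap\ran P_{\leq\bq})=w_{\bq-(r+1)\epsilon_1}.
$$
Subtracting these numbers from $w_\bq\dim\cE$ gives, respectively, the trace and the rank
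of $P_{\cM^\perp}P_{\leq\bq}$. Since $w_{\bq-j\epsilon_1}/w_\bq\to n_1^{-j}$, relation
\eqref{quot} yields
$$
\curv(\bT)=\dim\cE-\tfrac12\big(n_1^{-r}+n_1^{-r-1}\big)<\dim\cE-n_1^{-r-1}=\chi(\bT).
$$
This proves (i). In case (ii), $u+v$ is an eigenvector of the gauge group
$U_0(\lambda)\,(I\otimes{\rm diag}(1,\lambda_1))$. So $\cM$ reduces this group, and $\bT$
is graded. Finally, $\bT$ has rank two because $\cM\cap\ran P_\bz=\{0\}$.
\end{proof}

\end{document}
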